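\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\ev}{\operatorname{ev}}
\begin{document}

\title{\bf Multidimensional Sato equation and the least order of nonlinear Partial Differential Equations for its solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zenchuk's generalization of the Sato equation gives systems of nonlinear PDE solved by multidimensional Wronskians of order $n$. Unlike the KP equation, these systems change with $n$. We determine how much of this dependence survives the elimination of unknowns. Suppose there are $m$ independent variables and the spectral variety has dimension $d$, with $2\le d<m$. Then the least order of a polynomial PDE for the Wronskian, or for any fixed number of the unknowns, is $n^\theta$ up to constant factors, where $\theta=\max\{(2d-2)/(m-2),\,d/(m-d)\}$. Consequently, equations independent of $n$ exist only for reductions to a curve. For every such reduction we prove that they do exist when $m\ge3$.
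\end{abstract}

\section{Introduction}

Many nonlinear Partial Differential Equations (PDE) of mathematical physics are studied through large families of explicit solutions. The standard example is the Kadomtsev--Petviashvili equation (KP). In Sato theory \cite{Sato,OSTT} its Wronskian solutions come from an ordinary differential operator whose coefficients evolve by the Sato equation. The order of this operator drops out of the final result, so one scalar PDE is satisfied by Wronskians of all sizes. The multicomponent KP hierarchy \cite{DJKM} has the same property.

There are several extensions to more variables. They use deformations of $\mathcal D$-modules \cite{Tak,Ohy}, rings of operators in several variables \cite{Par,Zhe}, or multivariate orthogonal polynomials \cite{AM}. The last approach gives equations of Toda and KP type for matrices whose size grows with the degree. Zenchuk \cite{Z} replaced the ordinary differential operator by a system of partial differential operators. He obtained hierarchies of nonlinear PDE together with particular solutions built from multidimensional Wronskians. He left their complete integrability open, and pointed out that the systems depend on the order $n$ of the operators. He also gave two reductions whose independence of $n$ was asserted without proof. As far as we know, none of these works decides whether the growth with $n$ can be removed by eliminating unknowns, that is, whether a multidimensional counterpart of KP is hidden in the construction.

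In this paper we answer this question, with sharp exponents. Let $m$ be the number of independent variables and $d$ the dimension of the spectral variety. For the unreduced system, $d$ is the number of space variables. For $d\ge2$ we find the number of algebraically independent derivatives of order at most $r$, up to a constant factor and uniformly in $n$ and $r$. It follows that each unknown satisfies a closed scalar PDE, and that the least possible order of such a PDE grows like
\begin{equation}\label{theta}
n^\theta,\qquad
\theta=\begin{cases} d/(m-d),& d<m\le 2d,\\ (2d-2)/(m-2),& m\ge 2d.\end{cases}
\end{equation}
The same holds for the Wronskian itself and for any fixed number of unknowns. We also show that an equation of bounded order must involve at least $cn^{d-1}$ unknowns. These are the new results.

Two simpler statements complete the picture. The first is that Wronskians give the general solution of the compatible system. This is a matrix Cole--Hopf substitution, familiar from \cite{Sato,DMH,ZS}. The second is that the equations stabilize in $n$ when $d=1$, which is essentially multicomponent Sato theory.

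Sec.~2 contains the general solution, the main theorem and the upper bound. Reductions and examples are treated in Sec.~3. In Sec.~4 we construct the solutions that give the lower bound. Sec.~5 contains conclusions.

\section{Generalized Sato equation and its differential consequences}

Let $x=(x_1,\dots,x_N)$, and identify polynomials in $k=(k_1,\dots,k_N)$ with operators in $\partial_x$ having constant coefficients. Fix an ideal $I\subset\C[k]$ of linear constraints. The unreduced case of \cite{Z} is $I=0$. Put
\[
A=\C[k]/I,\qquad d=\dim A\ge1 .
\]
Let $A_j$ be the image in $A$ of the polynomials of degree at most $j$, and let $h(j)=\dim A_j$. For $j<0$ put $A_j=0$. For large $j$ the function $h$ is a polynomial of degree $d$, so
\begin{equation}\label{hilb}
h(j)=O(j^d),\qquad h(j)-h(j-1)=O(j^{d-1}).
\end{equation}

The independent variables are $t_1,\dots,t_m$, and $\partial_j=\partial/\partial t_j$. Each $t_j$ has a symbol $f_j\in A_D$, where $D$ is fixed. For $j\le N$ we have $t_j=x_j$ and $f_j=k_j$. We write
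\begin{gather*}
f=(f_1,\dots,f_m),\qquad \xi=\sum_j t_jf_j,\\
\cO=\C[[t]],\qquad \cO_r=\cO/(t)^{r+1},\qquad H_r=\dim\cO_r=\binom{r+m}{m}.
\end{gather*}
Linear maps act on power series coefficient by coefficient. The underlying linear system is
\begin{equation}\label{lin}
g(\partial_x)\psi=0\quad(g\in I),\qquad \partial_j\psi=f_j(\partial_x)\psi .
\end{equation}
Its solutions in $\cO$ are the series $\psi=\mu(e^\xi)$, where $\mu\in A^*$ is given by $\mu(a)=(a(\partial_x)\psi)(0)$.

Put $V=A_n$ and $Q=h(n)$. A set of solutions $\psi_1,\dots,\psi_Q$ of (\ref{lin}) is the same as a linear map $\Psi:A\to\C^Q$. We always assume that $\Psi|_V$ is invertible, and define
\begin{equation}\label{wr}
\Phi=\Psi e^\xi|_V,\qquad \tau=\det\Phi,\qquad \pi=\Phi^{-1}\Psi e^\xi,\qquad S_a=a-\pi a\quad(a\in A).
\end{equation}
Thus $\Phi$ is the Wronski matrix, $\tau$ is the Wronskian, and $\pi$ is a projector onto $V$. The operator $S_a$ is the unique element of $a+V[[t]]$ that annihilates all the $\psi_i$.

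Choose a basis of $A$ consisting of monomials $k^\beta$, such that those with $|\beta|\le j$ form a basis of $A_j$. For a basis monomial $k^\alpha$ with $|\alpha|>n$ write
\[
S_\alpha\equiv S_{k^\alpha}=k^\alpha+\sum_{|\beta|\le n}w^\alpha_\beta k^\beta .
\]
We call the $w^\alpha_\beta$ {\it coefficients}. Those with $|\alpha|=n+1$ are the {\it unknowns} of \cite{Z}, where our $n+1$ is denoted by $n$.

We use the generalized Sato equation in the form
\begin{equation}\label{sato}
\partial_j\pi=\pi f_j(1-\pi),\quad j=1,\dots,m,\qquad \pi|_V=1 .
\end{equation}
To compare it with \cite{Z}, regard $\cO\otimes A$ as the space of differential operators modulo $I$, with coefficients on the left. Eq.~(\ref{sato}) says that $\ker\pi$ is stable under $S\mapsto\partial_jS+Sf_j$, where $\partial_j$ acts on the coefficients. For $j\le N$ this map is composition with $\partial_j$ on the left, so $\ker\pi$ is a left ideal. It is generated by the $S_\alpha$ with $|\alpha|=n+1$, because they reduce every operator to one of order at most $n$. Hence (\ref{sato}) is equivalent to Zenchuk's equation
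\[
\partial_jS_\alpha+S_\alpha f_j+\sum_{|\eta|=n+1}B_{j\alpha\eta}S_\eta=0,\qquad |\alpha|=n+1,
\]
with suitable differential operators $B_{j\alpha\eta}$, together with the compatibility condition that the $S_\alpha$ generate no nonzero operator of order at most $n$. All solutions constructed in \cite{Z} satisfy this condition.

\medskip
{\bf Proposition 1.} {\it For every projector $\pi_0:A\to V$, eq.~(\ref{sato}) has exactly one formal solution with $\pi(0)=\pi_0$. It is given by (\ref{wr}) with $\Psi=\pi_0$, after identifying $V$ with $\C^Q$.}

$\vartriangle$ From (\ref{wr}) we get $\partial_j\Phi=\Psi e^\xi f_j|_V=\Phi\,\pi f_j|_V$. Therefore $\partial_j\pi=\pi f_j-\pi f_j\pi$. Uniqueness holds because (\ref{sato}) determines the Taylor coefficients of $\pi$ recursively. $\blacktriangle$

\medskip
By (\ref{sato}) and the formula $\partial_j\tau=\tau\operatorname{tr}(\pi f_j|_V)$, every derivative of a coefficient or of $\tau$ is a fixed polynomial in $\tau$ and the coefficients. The initial values of these quantities are free, apart from $\tau(0)\ne0$. So a polynomial relation among derivatives holds for all solutions identically as soon as it holds for all solutions at $t=0$.

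Let $w$ be either $\tau$ or a finite family of distinct coefficients. Denote by $T(w,r)$ the transcendence degree of the derivatives of $w$ of order at most $r$ at $t=0$, regarded as functions of $\Psi$. This is the analogue of Kolchin's dimension function \cite{Kol}. An {\it equation} for $w$ is a nonzero differential polynomial with constant coefficients that vanishes on all solutions. A family of $s$ members has an equation of order at most $r$ if and only if $T(w,r)<sH_r$.

Working with formal series causes no loss. A finite jet involves $\Psi$ only on a finite-dimensional subspace of $A$. By Krull's intersection theorem this subspace embeds in a finite-dimensional quotient ring of $A$. So the jet is also realized by exponential polynomials $\psi_i$.

Our nondegeneracy assumption is the following.
\begin{quote}
(H) The zero set of $I$ has an irreducible component $X$ of dimension $d$ on which $1,f_1,\dots,f_m$ are linearly independent.
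\end{quote}
For $I=0$ it holds for any distinct nonconstant monomials $f_j$, that is, for any finite set of the flows of \cite{Z} that includes the variables $x_i$. Put
\[
G(n,r)=\begin{cases} n^{2d-2}r^2,& r\le n,\\ n^dr^d,& r\ge n.\end{cases}
\]

{\bf Theorem 1.} {\it Let $2\le d<m$, assume (H), and fix $s\ge1$. There are constants $K$ and $n_0$, depending only on $I$, $f$ and $s$, with the following property. Let $n\ge n_0$, and let $w$ be either $\tau$ or any nonempty family of at most $s$ unknowns. Then:
\begin{enumerate}
\item[(i)] for all $r\ge1$,
\[
K^{-1}\min\{r^m,G(n,r)\}\le T(w,r)\le K\min\{r^m,G(n,r)\};
\]
\item[(ii)] if $G(n,r)\ge Kr^m$, then $w$ has no equation of order at most $r$;
\item[(iii)] $w$ has an equation, and the least order of an equation lies between $K^{-1}n^\theta$ and $Kn^\theta$, with $\theta$ given by (\ref{theta}).
\end{enumerate}}

We prove the upper bound in (i) now, and the rest in Sec.~4. For $u\in\C^Q$ let $y_u=\Phi^{-1}u$. It is the unique solution in $V[[t]]$ of $\Psi e^\xi y=u$. Each coefficient has the form $\lambda(\pi a)$, with $\lambda\in V^*$ and $a\in A$.

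\medskip
{\bf Proposition 2.} {\it Under the variation $\delta\Psi=u\otimes\mu$, where $u\in\C^Q$ and $\mu\in A^*$,
\begin{equation}\label{var}
\delta\,\lambda(\pi a)=\lambda(y_u)\,\mu(e^\xi S_a),\qquad \delta\tau=\tau\,\mu(e^\xi y_u).
\end{equation}
The number $T(w,r)$ is the maximum over $\Psi$ of the dimension of the span of the variations of $w$ modulo $(t)^{r+1}$.}

$\vartriangle$ By (\ref{wr}), $\delta\pi=\Phi^{-1}\,\delta\Psi\,e^\xi(1-\pi)$ and $\delta\tau=\tau\operatorname{tr}(\Phi^{-1}\delta\Phi)$. This gives (\ref{var}). The $r$-jet of $w$ is a rational function of finitely many entries of $\Psi$, regular where $\Psi|_V$ is invertible. The last statement is therefore the Jacobian criterion for algebraic independence. $\blacktriangle$

\medskip
{\bf Proposition 3.} {\it If $w$ is $\tau$ or one unknown, then $T(w,r)=O(G(n,r))$.}

$\vartriangle$ We work modulo $(t)^{r+1}$. If $v\in A_{n-Dr}$, then $e^{-\xi}v$ has its Taylor coefficients in $V$. Hence
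\begin{equation}\label{deep}
y_{\Psi v}=e^{-\xi}v .
\end{equation}

Let $w=\lambda(\pi a)$ with $a\in A_{n+1}$. We estimate the two factors in (\ref{var}) separately. The Taylor coefficients of $e^\xi S_a$ lie in $A_{n+1+Dr}\cap\ker\Psi$. So the series $\mu(e^\xi S_a)$ span a space of dimension at most
\[
h(n+1+Dr)-h(n)=O\big(r(n+r)^{d-1}\big).
\]
The series $\lambda(y_u)$ span a space of dimension at most $h(n)=O(n^d)$. For $Dr\le n$ there is a better estimate. If $v\in A_{n-Dr}$, then by (\ref{deep}) the series $\lambda(y_{\Psi v})$ depends linearly on the functional $g\mapsto\lambda(gv)$ on $A_{Dr}$. So the dimension is at most
\[
h(n)-h(n-Dr)+h(Dr)=O(rn^{d-1}).
\]
In all cases it is $O(n^{d-1}\min\{n,r\})$. The product of the two dimensions is $O(G)$.

Now let $w=\tau$. The series $\mu(e^\xi y_{\Psi v})$ is bilinear in $\mu\in A_{n+Dr}^*$ and $v\in V$. It is constant when $\mu$ is a component of $\Psi$, and by (\ref{deep}) it is constant when $v\in A_{n-Dr}$. Hence
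\[
T(\tau,r)\le1+\big(h(n+Dr)-h(n)\big)\big(h(n)-h(n-Dr)\big)=O(G).\qquad\blacktriangle
\]

The function $T$ is subadditive in $w$, and it is at most $H_r=O(r^m)$ for each member. This proves the upper bound in Theorem 1(i).

\section{Reductions and independence of the order $n$}

Now let $d=1$. The graded ring $\bigoplus A_j/A_{j-1}$ has dimension one. After a generic linear change of $x$, we may therefore assume that multiplication by $k_1$ maps $A_j/A_{j-1}$ bijectively onto $A_{j+1}/A_j$ for all $j\ge j_0$. Let $L$ be the common dimension of these spaces.

Choose a row $e$ of $L$ elements of $A_{j_0}$ that form a basis modulo $A_{j_0-1}$, and put $e_j=k_1^{j-j_0}e$ for $j\ge j_0$. The entries of the $e_j$ form a basis of $A$ modulo $A_{j_0-1}$. We label the coefficients by their distance from degree $n$. That is, we define $L\times L$ matrices $w^p_q$ by
\[
S_{e_{n+p}}\equiv e_{n+p}+\sum_{q=0}^{n-j_0}e_{n-q}w^p_q \pmod{A_{j_0-1}},\qquad p\ge1 .
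\]

{\bf Theorem 2.} {\it Let $d=1$, and fix $p_0$, $q_0$ and $r$. The set of equations of order at most $r$ for the entries of the matrices $w^p_q$, $p\le p_0$, $q\le q_0$, is the same for all $n\ge j_0+q_0+Dr$. If $m\ge3$, each single entry satisfies one and the same equation for all large $n$.}

$\vartriangle$ Let $g$ be one of the symbols $f_j$, and let $\partial$ be the corresponding derivative. For $i\ge j_0$, the $e_i$-component of any element $a$ equals the $e_{i+1}$-component of $k_1a$. Since $g$ commutes with $k_1$, it follows that
\[
ge_i\equiv\sum_{\sigma\ge j_0-i}e_{i+\sigma}F_\sigma\pmod{A_{j_0-1}},
\]
where the matrices $F_\sigma$ do not depend on $i$ and vanish for $\sigma>D$. Also $gA_{j_0-1}\subset A_{j_0+D-1}$. So, for $n+i\ge j_0+D$, the $e_{n+i}$-component of $gS_{e_{n+p}}$ is
\[
Z^p_i=F_{i-p}+\sum_{q'=0}^{D-i}F_{i+q'}w^p_{q'} .
\]
Eq.~(\ref{sato}) reads $\partial S_a=-\pi(gS_a)$. Its $e_{n-q}$-component is
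\begin{equation}\label{stable}
\partial w^p_q=-Z^p_{-q}+\sum_{i=1}^{p+D}w^i_qZ^p_i,\qquad n\ge j_0+q+D .
\end{equation}
The right side does not contain $n$, and it raises the largest labels by at most $D$.

Hence the derivatives in question are polynomials, independent of $n$, in
\begin{equation}\label{count}
L^2(p_0+Dr)(q_0+Dr+1)
\end{equation}
coefficients. By Proposition 1 these coefficients are free at $t=0$. So the equations are the nonzero elements of the kernel of a ring homomorphism that does not depend on $n$. If $m\ge3$, the number (\ref{count}) is less than $H_r$ for large $r$. This gives the last statement. $\blacktriangle$

\medskip
Eq.~(\ref{stable}) is a Sato equation of the $L$-component type \cite{Sato,DJKM}. Combining Theorems 1 and 2, we obtain a criterion.

\medskip
{\bf Corollary 1.} {\it Assume (H), $m\ge3$ and $m>d$. An equation for a fixed number of unknowns that is valid for infinitely many $n$ exists if and only if $d=1$. For $d\ge2$ there is no such equation, however the unknowns are selected for each $n$, and there is none for $\tau$.}

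\subsection{Example 1: the two reductions of Zenchuk}

The reductions in Sec.~3.1 of \cite{Z} are $I=(k_2^2-k_1)$ and $I=(k_2^2-k_1^2)$. In both cases $d=1$, $j_0=1$, $L=2$ and $e=(k_1,k_2)$. The fields $u_{qi}$ and $v_{qi}$ of \cite{Z} form the two columns of $w^1_q$.

Theorem 2 does not use (H), so it applies to both. It gives the stability in $n$ asserted in \cite{Z}, for all large $n$ and for all equations of a given order at once. The second example has four independent variables. Nevertheless, by (\ref{count}), any fixed family of its fields has only $O(r^2)$ independent derivatives of order at most $r$, uniformly in $n$. This is the growth of a $(2+1)$-dimensional system.

\subsection{Example 2: spectral varieties of higher dimension}

Let $I=0$ and $N=2$. With one time besides $x_1$ and $x_2$, the least order of a scalar equation grows like $n^2$. With two times it grows like $n$, and with all three second-order flows like $n^{2/3}$.

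For $I=0$ and $N=3$, one time gives $n^3$, and all six second-order flows give $n^{4/7}$. For the partial reduction $I=(k_1^2+k_2^2+k_3^2)$ with $f_4=k_1k_2$, we have $d=2$ and $m=4$, so the order grows like $n$.

\section{Construction of solutions with independent derivatives}

In this section $2\le d<m$ and (H) holds. We look for maps $\Psi$ at which the variations (\ref{var}) span a large space. First we degenerate $A$ to a sum of about $n^{d-1}$ blocks supported on one curve. Then we link the blocks so that the variations become exponentials with prescribed frequencies.

Three of the tools are borrowed. The filtration is of the kind used for Newton--Okounkov bodies \cite{LM}. Encoding products by paths in an acyclic graph goes back to Valiant \cite{Val}. Covering a grid by the sum of two sets of square-root size is a device from the evaluation of polynomials with few multiplications \cite{Lov}.

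\subsection{Splitting into blocks}

A {\it configuration} is a vector space $M$ with commuting operators $f_1,\dots,f_m$ and finite-dimensional subspaces $V_0\subset V\subset U$. Let $\lambda_1,\dots,\lambda_{s_1}$ be a basis of the functionals on $V$ that vanish on $V_0$. Let $a_1,\dots,a_{s_2}$ be a basis of $U$ modulo $V$. Formulas (\ref{wr}) define $\tau$ and the matrix
\[
W=\big(\lambda_l(\pi a_i)\big),
\]
and Proposition 2 remains valid. Another choice of bases changes $W$ by a constant invertible affine map. So $T(W,r)$ depends only on the configuration.

Any family of at most $s$ coefficients consists, up to sign, of entries of such a matrix, with $M=A$ and $s_1,s_2\le s$. When we treat $\tau$, we take $V_0=V=U$ and put $s_1=s_2=1$ in all counts. We write $T$ for $T(W,r)$ or $T(\tau,r)$.

\medskip
{\bf Proposition 4.} {\it Let $M=J_0\supset J_1\supset\dots\supset J_p=0$ be subspaces invariant under all $f_j$. Replace $M$ by $\bigoplus J_b/J_{b+1}$, and replace $V_0,V,U$ by their associated graded spaces. Then $T$ does not increase.}

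$\vartriangle$ In each $J_b/J_{b+1}$ choose a basis adapted to the images of $V_0\cap J_b$, $V\cap J_b$ and $U\cap J_b$. Lift each basis vector to the corresponding subspace. This gives a decomposition $M=\bigoplus M_b$ in which $V_0$, $V$ and $U$ are graded and the $f_j$ are block triangular.

Let $\Delta_\varepsilon$ act on $M_b$ as $\varepsilon^b$. It preserves $V_0$, $V$ and $U$. The operators $\Delta_\varepsilon f_j\Delta_\varepsilon^{-1}$ are polynomial in $\varepsilon$. They give the graded configuration at $\varepsilon=0$, and one isomorphic to the original for $\varepsilon\ne0$. For fixed $\Psi$ and $\delta\Psi$, the $r$-jets of the variations are polynomial in $\varepsilon$. So their rank at $\varepsilon=0$ is at most their rank for generic $\varepsilon$. $\blacktriangle$

\medskip
By (H) there are $m+1$ smooth points of $X$ whose images under $f$ are affinely independent. It is a standard consequence of Bertini's theorem that any finite subset of an irreducible variety lies on an irreducible curve in that variety. Fix such a curve $C\subset X$ through these points. Then $1,f_1,\dots,f_m$ are linearly independent on $C$. Put $\nu=\lfloor n/2\rfloor+1$.

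\medskip
{\bf Proposition 5.} {\it There is $c_1>0$ such that, for large $n$, the ring $A$ has a finite chain of ideals from $A$ to $0$ whose successive quotients (``blocks'') include:
\begin{itemize}
\item at least $c_1n^{d-1}$ ``curve blocks'', each isomorphic as an $A$-module to an ideal of $\C[C]$;
\item one block $M_X$, isomorphic to an ideal of $\C[X]$.
\end{itemize}
In each of these blocks the graded part of $V$ has dimension at least $\nu$.}

$\vartriangle$ Let $R=\C[X]$, and let $\mathfrak q$ be the ideal of $C$. Since $C$ meets the smooth locus of $X$, the local ring $R_{\mathfrak q}$ is regular of dimension $d-1$. Choose regular parameters $z_1,\dots,z_{d-1}\in\mathfrak q$, represented by polynomials of degree at most $D'$. The monomials $z^\gamma$ with $|\gamma|=j$ form a basis of $\mathfrak q^jR_{\mathfrak q}/\mathfrak q^{j+1}R_{\mathfrak q}$ over the field $\C(C)$.

Order the monomials by degree and then lexicographically. Let $J_\gamma$ be the intersection of $R$ with the ideal of $R_{\mathfrak q}$ generated by $z^\gamma$ and all later monomials. Taking the coefficient of $z^\gamma$ embeds the quotient of $J_\gamma$ by the next ideal into $\C(C)$. The image is a finitely generated module. After clearing denominators it becomes an ideal of $\C[C]$.

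Put $j_1=\lfloor n/(2D')\rfloor$. Use the $J_\gamma$ with $|\gamma|<j_1$ for the curve blocks, and take $M_X=R\cap\mathfrak q^{j_1}R_{\mathfrak q}$. The number of curve blocks is $\binom{j_1+d-2}{d-1}\ge c_1n^{d-1}$. For $|\gamma|\le j_1$ we have $z^\gamma A_{\nu-1}\subset A_n$. The restriction of $A_{\nu-1}$ to $C$ or to $X$ has dimension at least $\nu$, because it contains $\nu$ distinct powers of a nonconstant coordinate. This gives the bound on the dimensions.

Finally, pull the chain back to $A$. It ends with the kernel of $A\to R$, and we append the zero ideal. $\blacktriangle$

\medskip
From now on we work in the graded configuration $M=\bigoplus M_b$, $V=\bigoplus V_b$. Call a curve block {\it free} if $V_0$, $V$ and $U$ have the same part in it. At most $2s$ curve blocks are not free. The $\lambda_l$ vanish on the parts of $V$ in the free blocks. We choose each $a_i$ inside a single block, which is not a free curve block.

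\subsection{Linking the blocks}

Suppose that for each block we have a map $\Psi_b:M_b\to\C^{\dim V_b}$ that is invertible on $V_b$. A {\it link} from $b$ to $b'$ is a pair $(\mu,u)$ with $\mu\in M_b^*$ and $u\in\C^{\dim V_{b'}}$. For a set of links without oriented cycles, put
\[
\Psi=\bigoplus_b\Psi_b-\sum_{\rm links}u\otimes\mu .
\]
This map is block triangular, so it is invertible on $V$. The equations $\Psi e^\xi y_u=u$ and $\Psi e^\xi S_a=0$ are solved block by block. If $z$ is the solution, a link $(\mu,u')$ from $b$ to $b'$ adds the source $\mu(e^\xi z_b)u'$ to the equation for $z_{b'}$. The components of $z$ vanish in all blocks that cannot be reached from the support of $u$ or of $a$.

In a curve block, or in $M_X$, we let $\Psi_b$ be evaluation at $\dim V_b$ generic points $p_j$, called {\it nodes}. Let $\ell_j\in V_b$ be the Lagrange basis, so that $\ell_j(p_i)=\delta_{ij}$. Let ${\bf1}_j$ be the unit vectors, and let $\ev_q$ denote evaluation at $q$. A source $\phi(t){\bf1}_j$ produces
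\begin{equation}\label{wire}
z_b=\phi\,e^{-\xi(p_j)}\ell_j,\qquad \ev_q(e^\xi z_b)=\ell_j(q)\,e^{\xi(q)-\xi(p_j)}\phi .
\end{equation}
Here $\ell_j(q)\ne0$ for generic $q$, because $C$ and $X$ are irreducible.

A {\it chain} consists of $m$ free blocks, the $i$-th linked to the next by $(\ev_{q^{(i)}},{\bf1}_1)$. Feed the first block at a node $p^{(1)}$, and evaluate in the last block at a point $q^{(m)}$. Let $p^{(2)},\dots,p^{(m)}$ be the first nodes of the other blocks. By (\ref{wire}), the chain multiplies its source by a nonzero constant and by $e^{\langle t,\omega\rangle}$, where
\begin{equation}\label{freq}
\omega=\sum_{i=1}^m\big(f(q^{(i)})-f(p^{(i)})\big).
\end{equation}
We call $\omega$ a {\it frequency} of the chain. Different chains will always use different blocks.

The curve $f(C)$ lies in no affine hyperplane. So there are smooth points $o_1,\dots,o_m\in C$, with local parameters $\sigma$, such that
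\[
f=f(o_i)+\sigma v_i+O(\sigma^2)\quad\mbox{near }o_i
\]
and $v_1,\dots,v_m$ is a basis of $\C^m$. Fix a smooth point $o\in X$ and put $\Pi=df(T_oX)$. Since the $f_j$ include the coordinates, $\dim\Pi=d<m$. We number the points so that $v_1\notin\Pi$. A {\it segment} is a set of at most $\nu$ points on a line parallel to $v_1$.

Place $p^{(i)}$ and $q^{(i)}$ near $o_i$, at the parameter values $\varepsilon\sigma_i$ and $\varepsilon\sigma_i'$. Then
\[
\omega=\varepsilon\sum_i(\sigma_i'-\sigma_i)v_i+O(\varepsilon^2).
\]
The first block has at least $\nu$ nodes. So, as $p^{(1)}$ runs over them, the points $\omega/\varepsilon$ can be made to tend to any prescribed segment. If we vary $q^{(m)}$ instead, they can be made to tend to any finite subset of a line parallel to $v_m$. We refer to these choices as {\it special positions}.

For $Z\subset\C^m$, let $\rho_r(Z)$ be the rank of restriction to $Z$ on the polynomials of degree at most $r$. We have $P(\partial_t)e^{\langle t,\omega\rangle}|_{t=0}=P(\omega)$. So $\rho_r(Z)$ is also the dimension of the span in $\cO_r$ of the series $e^{\langle t,\omega\rangle}$, $\omega\in Z$. It is invariant under affine maps and subadditive under unions. It equals $H_r$ if $Z$ contains the grid $\{0,\dots,r\}^m$ in some basis. Put $c_0=c_1/(4m)$.

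\medskip
{\bf Proposition 6.} {\it Let $B\ge1$, and let $Y$ be a union of at most $B$ segments.
\begin{enumerate}
\item[(a)] Suppose that $sB\le c_0n^{d-1}$. Let $Y'$ be a finite subset of a union of at most $B$ lines parallel to $v_m$. Then $T\ge s_1s_2\,\rho_r(Y+Y')$.
\item[(b)] Suppose that $s^2B\le c_0n^{d-1}$ and $s\le\nu$. Then $T\ge s_1s_2\,\rho_r(Y+\Pi)$.
\end{enumerate}}

$\vartriangle$ We shall use at most $2sB$ chains in (a) and at most $s^2B$ chains in (b). By the choice of $c_0$ there are enough free blocks. The sum $M^0$ of all blocks not used in chains will be called the {\it core}. It contains $M_X$ and all the $a_i$. A superscript $0$ marks objects computed in the core alone, from a map $\Psi^0$ that is invertible on $V^0=V\cap M^0$.

In the case of $W$, once $\Psi^0$ is given, choose vectors $u_1,\dots,u_{s_1}$ such that the matrix
\[
\Theta_{l'l}=\lambda_{l'}(y^0_{u_l})
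\]
is the identity at $t=0$. This is possible because the $\lambda_l$ are independent on $V^0$. An {\it incoming chain} at $u_l$ is a chain whose last block is linked to the core by $(\ev_{q^{(m)}},u_l)$. If $u$ is a unit vector in its first block, then the core component of $y_u$ is
\begin{equation}\label{in}
{\rm const}\cdot e^{\langle t,\omega\rangle}y^0_{u_l},
\end{equation}
where $\omega$ is the corresponding frequency. All such constants below are nonzero. Incoming chains do not affect the $S_{a_i}$.

\smallskip
(a) Take any $\Psi^0$. Choose functionals $\mu_1,\dots,\mu_{s_2}$ on $M^0$ that vanish on $V^0$ and satisfy $\mu_{i'}(a_i)=\delta_{i'i}$. Then the matrix
\[
\Omega_{i'i}=\mu_{i'}(e^\xi S^0_{a_i})
\]
is the identity at $t=0$. Attach $B$ incoming chains at each $u_l$. For each $i$, attach $B$ {\it outgoing chains} by the link $(\mu_i,{\bf1}_1)$ from the core to the first block of the chain.

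Consider the variation $u\otimes\mu$, where $u$ is a unit vector in the first block of an incoming chain at $u_l$, and $\mu$ is an evaluation in the last block of an outgoing chain at $\mu_i$. Let $\omega$ and $\omega'$ be the two frequencies. By (\ref{var}) and (\ref{in}),
\[
\delta W={\rm const}\cdot e^{\langle t,\omega+\omega'\rangle}\,\Theta E_{li}\Omega ,
\]
where $E_{li}$ is a matrix unit. Multiplication by $\Theta$ and $\Omega$ is invertible over $\cO_r$. So $T$ is at least the sum over $(l,i)$ of the numbers $\rho_r(\{\omega+\omega'\})$.

Each of these numbers is the rank of a matrix that depends polynomially on finitely many points of the irreducible curve $C$. Its value at generic points is therefore at least its value at any other points. Take special positions in which the $\omega/\varepsilon$ tend to $Y$ and the $\omega'/\varepsilon$ tend to $Y'$. For small $\varepsilon\ne0$ the rank is at least $\rho_r(Y+Y')$, by dilation invariance and semicontinuity. Hence the same bound holds at generic points. At generic points the conditions required for (\ref{wire}) hold as well. This proves (a) for $W$.

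For $\tau$, choose $u_1$ and $\mu_1$ with $\mu_1(y^0_{u_1}(0))=1$, and attach chains in the same way. Then
\[
\delta\tau={\rm const}\cdot e^{\langle t,\omega+\omega'\rangle}\,\tau\,\mu_1(e^\xi y^0_{u_1}).
\]
The last two factors are invertible, so the same argument applies.

\smallskip
(b) Write $M^0=M'\oplus M_X$. Number the $a_i$ so that $a_1,\dots,a_j$ lie in $M'$ and the others lie in $M_X$. Choose nodes $p_1,p_2,\dots$ for $M_X$. By subtracting elements of $V$, make $a_{j+1},\dots,a_{s_2}$ vanish at all these nodes. On $M'$ take any admissible map, and choose $\mu_1,\dots,\mu_j$ for $a_1,\dots,a_j$ as in (a). Define $\Psi^0$ by adding the links $(\mu_i,{\bf1}_i)$, $i\le j$, from $M'$ to $M_X$. There are enough nodes because $s\le\nu$.

Consider the row of functions on $X$
\[
g=(\ell_1,\dots,\ell_j,a_{j+1},\dots,a_{s_2}).
\]
Its entries are linearly independent. For $i>j$ we have $S_{a_i}=a_i$. For $i\le j$ the $M_X$-component of $S_{a_i}$ is given by (\ref{wire}). Together these components form the row $g\,\Omega$, where $\Omega$ is a matrix over $\cO$ with $\Omega(0)=1$.

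Attach $s_2B$ incoming chains at each $u_l$. Take $u$ as in (a), and take $\mu=\ev_q$ on $M_X$, with arbitrary $q\in X$. Then
\begin{equation}\label{varb}
\delta W={\rm const}\cdot e^{\langle t,\omega+f(q)\rangle}\,\Theta\,{\bf1}_l\,g(q)\,\Omega .
\end{equation}
For $\tau$ we use no links inside the core, and take $u_1={\bf1}_1$ in $M_X$. We get the same formula with $g=\ell_1$, $\Theta=\tau$ and $\Omega=e^{-\xi(p_1)}$.

Remove the invertible factors $\Theta$ and $\Omega$. For fixed $l$, the dimension of the span of the variations (\ref{varb}) equals the rank of the linear system
\begin{equation}\label{sys}
\sum_{i=1}^{s_2}g_i(q)\,P_i\big(\omega+f(q)\big)=0\qquad\mbox{for all $q\in X$ and all frequencies }\omega,
\end{equation}
whose unknowns are polynomials $P_i$ of degree at most $r$. It remains to show that this rank is at least $s_2\rho_r(Y+\Pi)$ when the points in the chains are generic.

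Parametrize $X$ near $o$ by $z\in\Pi$, so that $f(q(z))=f(o)+z+O(|z|^2)$. A constant change of basis among the $g_i$ does not affect the rank. After such a change we may assume that the lowest homogeneous parts $\hat g_i$ of the series $g_i(q(z))$ are linearly independent. Let $\kappa_i$ be their degrees. By linear independence there are $\zeta_1,\dots,\zeta_{s_2}\in\Pi$ with
\begin{equation}\label{detg}
\det\big(\hat g_i(-\zeta_{i'})\big)\ne0 .
\end{equation}
The union of the sets $Y+\zeta_{i'}$ consists of at most $s_2B$ segments. Take special positions in which the $\omega/\varepsilon$ tend to this union. In (\ref{sys}) put $q=q(\varepsilon z)$ and make the invertible substitution
\[
P_i(y)=\varepsilon^{-\kappa_i}\tilde P_i\big((y-f(o))/\varepsilon\big).
\]
As $\varepsilon\to0$, the system tends to
\[
\sum_i\hat g_i(z)\,\tilde P_i(y+\zeta_{i'}+z)=0,\qquad y\in Y,\quad z\in\Pi,\quad i'=1,\dots,s_2 .
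\]
Replace $z$ by $z-\zeta_{i'}$. By (\ref{detg}), the polynomial $\det(\hat g_i(z-\zeta_{i'}))$ is not zero. Hence every solution has $\tilde P_i=0$ on $Y+\Pi$ for all $i$. So the limit system has rank at least $s_2\rho_r(Y+\Pi)$.

This rank is attained on finitely many values of $z$, so it persists for small $\varepsilon\ne0$. As in (a), it then persists for generic points in the chains. Summing over $l$ proves (b). $\blacktriangle$

\subsection{Completion of the proof of Theorem 1}

$\vartriangle$ Put $B=\lfloor c_0n^{d-1}/s^2\rfloor$. For large $n$ we have $B\ge1$ and $s\le\nu$, so both parts of Proposition 6 apply. Below, $c$ denotes positive constants depending only on $I$, $f$ and $s$.

\smallskip
{\it Case $r\le n$.} Put $b=\lceil\sqrt{r+1}\,\rceil$ and $\mathcal A=\{0,\dots,b-1\}^{m-2}$. In the basis $v_1,\dots,v_m$ define
\[
\bar Y=\{0,\dots,r\}\times\mathcal A\times\{0\},\qquad
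\bar Y'=\{0\}\times b\mathcal A\times\{0,\dots,r\}.
\]
The sum $\bar Y+\bar Y'$ contains $\{0,\dots,r\}^m$, so $\rho_r(\bar Y+\bar Y')=H_r$. Since $2\nu\ge r+1$, the set $\bar Y$ is a union of at most
\[
\bar B=2b^{m-2}=O(r^{(m-2)/2})
\]
segments. The set $\bar Y'$ lies on at most $\bar B$ lines parallel to $v_m$.

If $\bar B\le B$, Proposition 6(a) gives $T\ge s_1s_2H_r$. Then all derivatives of order at most $r$ are independent, and in particular $T(w,r)\ge r^m/m!$. This happens whenever $G/r^m=n^{2d-2}/r^{m-2}$ is large enough.

If $\bar B>B$, split the segments, and likewise the lines, into at most $2\bar B/B$ groups of at most $B$ members. By subadditivity, some pair of groups $Y,Y'$ satisfies
\[
\rho_r(Y+Y')\ge H_r\big(B/(2\bar B)\big)^2\ge c\,n^{2d-2}r^2 .
\]
Applying Proposition 6(a) to one member of $w$ gives $T(w,r)\ge cG$.

\smallskip
{\it Case $r\ge n$.} Choose a complement to $\Pi$ with a basis whose first vector is $v_1$. Let $\bar Y=\{0,\dots,r\}^{m-d}$ in this basis. Then $\rho_r(\bar Y+\Pi)=H_r$, and $\bar Y$ is a union of
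\[
\bar B=\lceil(r+1)/\nu\rceil\,(r+1)^{m-d-1}=O(r^{m-d}/n)
\]
segments.

If $\bar B\le B$, Proposition 6(b) shows that all derivatives of order at most $r$ are independent. This happens whenever $G/r^m=n^d/r^{m-d}$ is large enough. If $\bar B>B$, some group $Y$ of at most $B$ segments satisfies
\[
\rho_r(Y+\Pi)\ge H_rB/(2\bar B)\ge c\,n^dr^d ,
\]
and again $T(w,r)\ge cG$. Together with Proposition 3, the two cases prove (i) and (ii).

\smallskip
For (iii), regard $r$ as a real variable and put $\phi(r)=G(n,r)/r^m$. Then $\phi(n^\theta)=1$. The function $r\phi(r)$ is nonincreasing, because $m\ge3$ and $m\ge d+1$. If $r\le n^\theta/K$, then $\phi(r)\ge K$, and by (ii) there is no equation of order at most $r$. If $r>m!\,Kn^\theta$, then by (i)
\[
T(w,r)\le Kr^m\phi(r)<r^m/m!\le H_r ,
\]
so there is an equation. Enlarging $K$ gives (iii). $\blacktriangle$

\medskip
Proposition 6 also allows the number of coefficients to grow with $n$.

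\medskip
{\bf Corollary 2.} {\it Let $2\le d<m$ and assume (H). There is $c>0$, depending only on $I$ and $f$, such that the following holds for large $n$ and $1\le r\le n$. An equation of order at most $r$ involves more than $c\,n^{d-1}r^{-(m-2)/2}$ distinct coefficients.}

$\vartriangle$ Apply Proposition 6(a) to the sets $\bar Y,\bar Y'$ of the first case above, with $B=\bar B$. It shows that any $s\le c_0n^{d-1}/\bar B$ coefficients have independent derivatives up to order $r$. $\blacktriangle$

\medskip
For $I=0$ and bounded $r$, the exponent $d-1$ is sharp. Let $1_i$ be the unit multi-indices. Take $|\gamma|=n$, $\alpha=\gamma+1_1$ and $\alpha'=\gamma+1_2$. Subtract eq.~(\ref{sato}) for $\partial_1S_{\alpha'}$ from eq.~(\ref{sato}) for $\partial_2S_\alpha$. This gives
\[
\partial_2w^\alpha_\beta-\partial_1w^{\alpha'}_\beta+w^\alpha_{\beta-1_2}-w^{\alpha'}_{\beta-1_1}
=\sum_{|\eta|=n+1}\big(w^\alpha_{\eta-1_2}-w^{\alpha'}_{\eta-1_1}\big)w^\eta_\beta ,
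\]
where terms with a negative index are omitted. This first-order equation contains $O(n^{N-1})$ unknowns.

\section{Conclusions}

Together with its compatibility conditions, the generalized Sato equation of \cite{Z} is linearizable, and Wronskians give its general solution. Its behaviour for large $n$ is governed by the dimension $d$ of the spectral variety. For $d=1$ the equations stabilize, and the number of independent derivatives grows at most as in a $(2+1)$-dimensional system. For $d\ge2$ closed scalar equations still exist, but their least order grows like $n^\theta$, and an equation of bounded order needs at least $cn^{d-1}$ unknowns. So the dependence on $n$ noted in \cite{Z} cannot be removed by elimination.

Sec.~4 uses only the inclusion $A_n\subset V$. The lower bounds therefore remain true for every finite-dimensional space $V\supset A_n$. In particular, replacing total degree by a weighted degree or by a box of derivatives does not produce an equation independent of the size.

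The estimates are sharp up to constant factors only, and the equations of least order are obtained by a dimension count. Finding the exact constants, and explicit forms of these equations, remains open.

\end{document}
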